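\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,times}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\title{Successive shortest paths and the cost curve of a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how many linear pieces the minimal cost of a network flow can have as a function of its value. For simple networks with $n$ nodes and $m\ge n$ arcs the maximum is $(m/n)^{n/4}$, up to a factor $2^{O(n)}$. In terms of the nodes alone it is $n^{n/4+o(n)}$. If parallel arcs are allowed, the exponent $n/4$ becomes $\lfloor n/2\rfloor$.

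The same expressions give the worst case number of augmentations of the successive shortest path algorithm with generic costs. This closes the gap between Zadeh's lower bound $2^{\Omega(n)}$ from 1973 and the upper bound $n^{n+o(n)}$ that comes from counting paths.
\end{abstract}

\maketitle

\section{Introduction}

A network with a source, a sink, capacities and costs has a cost curve: the convex piecewise linear function that gives the cheapest way to send a prescribed amount of flow. This curve is traced out by one of the oldest algorithms in combinatorial optimization, the successive shortest path algorithm of Jewell \cite{jewell}, Iri \cite{iri} and Busacker and Gowen \cite{busacker}. For generic costs each augmentation produces exactly one linear piece. The pieces also describe the efficient frontier between value and cost, and the moments at which the arrival rate of an earliest arrival flow changes.

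Zadeh \cite{zadeh} showed in 1973 that a network with $n$ nodes can force about $2^{n/2}$ augmentations. His network underlies later lower bounds for parametric and bicriterial flows (Ruhe \cite{ruhe}, see also Carstensen \cite{carstensen}) and the hardness results of Disser and Skutella \cite{disser}. Under random perturbation of the costs the expected number of augmentations is polynomial (Brunsch et al.\ \cite{brunsch}). Recent work on parametric linear programs gives exponential lower bounds for general polytopes (Black and Xue \cite{black}) and upper bounds in terms of the number of edge directions \cite{polyhedral}. For flows the latter amounts to counting paths and cycles, of which a simple network can have $n^{n+o(n)}$. To our knowledge no better bounds in terms of $n$ were known, so it was not settled whether the worst case grows exponentially or factorially.

We will show that it grows factorially, but only like the fourth root of the number of paths. Write $\beta(n,m)$ for the largest number of pieces among simple networks with at most $n$ nodes and $m$ arcs, and $\beta^*(n,m)$ for the same quantity when parallel arcs are allowed. Our main result, Theorem \ref{main}, says that
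\[
\beta(n,m)=2^{\pm O(n)}\Big(\frac mn\Big)^{n/4}
\qquad\text{and}\qquad
\beta^*(n,m)=2^{\pm O(n)}\Big(\frac mn\Big)^{\lfloor n/2\rfloor}
\]
for $m\ge n$, where in the first formula $m\le n(n-1)$.

The exponent $n/4$ comes from two halvings. As in Gusfield's bound for parametric shortest paths \cite{gusfield}, it is enough to count half paths. We then show that the arcs on a half path are of two kinds. Those of the first kind can be described together with $O(n)$ bits. Those of the second kind appear in order of decreasing capacity, so in a simple network it suffices to know every second one of them, as an unordered set. For the matching construction we let the levels of Zadeh's network choose their intermediate nodes from a common pool, so that the pool can be traversed in any order.

Section \ref{secflows} recalls what we need about flows, potentials and the algorithm. The upper bound is proved in Section \ref{secupper} and the lower bound in Section \ref{seclower}. In Section \ref{secworst} we combine the two and draw some consequences, and in Section \ref{secexample} we compute a small case of the construction.

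\section{Networks and flows}\label{secflows}

\subsection{Cost curves}
A \emph{network} $N$ is a finite directed graph without loops, with two distinct nodes $s,t$ and, for each arc $e$, a capacity $u_e\in\R_{>0}$ and a cost $c_e\in\R_{\ge0}$. It is \emph{simple} if no two arcs have the same tail and the same head. A \emph{flow} is a vector $x$ with $0\le x_e\le u_e$ whose net outflow vanishes at all nodes other than $s$ and $t$. Its value $|x|$ is the net outflow at $s$. If $\nu_{\max}$ is the largest possible value, the \emph{cost curve} is
\[
C_N:[0,\nu_{\max}]\to\R,\qquad C_N(\nu)=\min\{c\cdot x \;:\; |x|=\nu\}.
\]
It is convex and piecewise linear. We write $\beta(N)$ for the number of its linear pieces, that is, the number of its different slopes.

\subsection{Potentials}
A \emph{potential} is a real function $\pi$ on the nodes. The \emph{tension} of an arc from $v$ to $w$ is $\pi(v)-\pi(w)$. A flow $x$ is \emph{compatible} with $\pi$ if $x_e=u_e$ whenever the tension of $e$ exceeds $c_e$, and $x_e=0$ whenever it is less than $c_e$.

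\begin{lemma}\label{certificate}
If two flows with values $0\le\nu<\nu'$ are compatible with the same potential $\pi$, then $C_N$ has slope $\lambda=\pi(s)-\pi(t)$ on $[\nu,\nu']$.
\end{lemma}
\begin{proof}
Every flow satisfies
\[
c\cdot x-\lambda|x|=\sum_{e:v\to w}\big(c_e-\pi(v)+\pi(w)\big)x_e,
\]
and a compatible flow minimizes each term of this sum. So the convex function $C_N(\mu)-\lambda\mu$ attains its minimum at both $\nu$ and $\nu'$.
\end{proof}

\subsection{Successive shortest paths}
An arc $e$ from $v$ to $w$ has two \emph{darts}: a forward dart from $v$ to $w$ of cost $c_e$, and a backward dart from $w$ to $v$ of cost $-c_e$. For a dart $d$ we write $\bar d$ for its reverse, $c(d)$ for its cost and $u(d)$ for the capacity of its arc. A \emph{path} is a sequence of consecutive darts that visits no node twice, and its cost is the sum of the costs of its darts.

Given a flow $x$, the residual capacity of the forward dart of $e$ is $u_e-x_e$ and that of the backward dart is $x_e$. The darts of positive residual capacity form the \emph{residual graph}.

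The algorithm starts with $x_0=0$. Let $G_i$ be the residual graph of $x_i$. If $G_i$ contains a path from $s$ to $t$, the algorithm picks one of minimal cost, $P_i$, and pushes as much flow along it as possible to obtain $x_{i+1}$. Otherwise it stops. We denote the distance from $v$ to $w$ in $G_i$ by $\delta_i(v,w)\in\R\cup\{\infty\}$.

\begin{lemma}\label{ssp}
Every run of the algorithm has the following properties.
\begin{enumerate}
\item The graphs $G_i$ have no cycles of negative cost, and $C_N$ has slope $c(P_i)$ between $|x_i|$ and $|x_{i+1}|$. If the run stops, the last flow has value $\nu_{\max}$.
\item For each node $v$, both $\delta_i(s,v)$ and $\delta_i(v,t)$ are nondecreasing in $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first part is the correctness of the algorithm, see \cite[Chapter 9]{amo}. For the second, a dart $d$ of $G_{i+1}$ from $v$ to $w$ is either a dart of $G_i$ or the reverse of a dart of $P_i$. In both cases $\delta_i(s,w)\le\delta_i(s,v)+c(d)$. Summing along a path of $G_{i+1}$ gives the claim for distances from $s$. Distances to $t$ are treated symmetrically.
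\end{proof}

\subsection{Generic networks}
We call the costs \emph{generic} if they are linearly independent over $\Q$. Different paths with the same endpoints then have different costs. Hence shortest paths are unique, and those that start at $s$ form a tree $T_i\subset G_i$ directed away from $s$. Since $P_i$ is not contained in $G_{i+1}$, the costs $c(P_i)$ increase strictly, and the algorithm stops after exactly $\beta(N)$ augmentations.

We call the network generic if its costs are generic and its capacities are pairwise different.

\begin{lemma}\label{generic}
For each network $N$ there is a generic network $N'$ on the same graph with $\beta(N')\ge\beta(N)$.
\end{lemma}
\begin{proof}
Choose generic data with $c_e\le c'_e\le c_e+\eps$ and $u_e\le u'_e\le(1+\eps)u_e$. A flow of $N$ is a flow of $N'$, and a flow of $N'$ divided by $1+\eps$ is a flow of $N$. Therefore
\[
(1+\eps)\,C_N\Big(\frac{\nu}{1+\eps}\Big)\le C_{N'}(\nu)\le C_N(\nu)+\eps\sum_e u_e
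\]
on the domain of $C_N$, so $C_{N'}\to C_N$ pointwise as $\eps\to0$. Fix an interior point of each piece of $C_N$. By convexity the right derivative of $C_{N'}$ at this point tends to the slope of the piece. For small $\eps$ these derivatives are pairwise different.
\end{proof}

\section{The upper bound}\label{secupper}

Throughout this section $N$ is a generic network with $n$ nodes and at most $m$ arcs. The index $i$ runs over the steps $0,\dots,\beta(N)-1$ of the algorithm.

\subsection{Live paths}
Let $R$ be a path from $s$ to a node $v$, possibly without darts. Its \emph{life} is the set
\[
I(R)=\{i : R\subset T_i\}=\{i:\delta_i(s,v)=c(R)\}.
\]
The two descriptions agree because the costs are generic, and by Lemma \ref{ssp} the second shows that $I(R)$ is an interval. We say that $R$ is \emph{live} if $I(R)\neq\emptyset$. If $Rd$ is a live path with last dart $d$, then $I(Rd)\subset I(R)$.

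\begin{definition}
Let $Rd$ be live. We say that $d$ is
\begin{itemize}
\item \emph{early} for $R$ if $\min I(Rd)=\min I(R)$,
\item \emph{late} for $R$ if it is not early and $\max I(Rd)=\max I(R)$,
\item \emph{inner} for $R$ in all other cases.
\end{itemize}
The type of a dart on a live path is its type for the part of the path that precedes it.
\end{definition}

An inner dart must be filled completely during the life of $R$, and all of this flow has to arrive through $R$.

\begin{lemma}\label{inner}
If $d$ is inner for $R$, then $u(d)<u(f)$ for every dart $f$ of $R$.
\end{lemma}
\begin{proof}
Let $d$ go from $v$ to $w$ and put $a=\min I(Rd)-1$ and $b=\max I(Rd)+1$. Because $d$ is inner, all steps $a,\dots,b$ belong to $I(R)$. By Lemma \ref{ssp},
\[
\delta_a(s,w)<c(R)+c(d)<\delta_b(s,w).
\]
If $\bar d$ were in $G_a$, we would get $\delta_a(s,v)\le\delta_a(s,w)-c(d)<c(R)$, which contradicts $a\in I(R)$. So $d$ has residual capacity $u(d)$ at step $a$. If $d$ were in $G_b$, we would get $\delta_b(s,w)\le c(R)+c(d)$. So $d$ has residual capacity $0$ at step $b$.

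It follows that the paths $P_i$ with $a\le i<b$ that contain $d$ together carry at least $u(d)$ units of flow. Each of them passes through $v$ and lies in $T_i$, so it begins with $R$.

Now let $f$ be a dart of $R$. For $a\le i<b$ the tree $T_i$ contains $f$, so it does not contain $\bar f$, and neither does $P_i$. The residual capacity of $f$ therefore never increases between steps $a$ and $b$, and it drops by at least $u(d)$. This gives $u(f)\ge u(d)$. The inequality is strict because $f$ and $d$ belong to different arcs.
\end{proof}

Early and late darts are controlled by the size of the tree. Fix a total order on the darts, to be used for breaking ties. For each live path $R$, list its early darts by decreasing $\max I(Rd)$, and separately list its late darts by increasing $\min I(Rd)$. The \emph{rank} of an early or late dart is its position $1,2,\dots$ in its list.

\begin{lemma}\label{ranks}
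The ranks of the early and late darts on a live path add up to at most $n-1$.
\end{lemma}
\begin{proof}
Choose a step $i$ in the life of the path. Let $d$ be one of its early or late darts, of rank $\rho$, and let $R$ be the part that precedes it. If $d'$ comes before $d$ in the same list, then $I(Rd')\supset I(Rd)\ni i$. So at least $\rho$ darts of $T_i$ leave the tail of $d$. The darts on the path have different tails, and $T_i$ has at most $n-1$ darts.
\end{proof}

\subsection{Counting live paths}
Put $S(j)=\binom{2m}{0}+\dots+\binom{2m}{j}$.

\begin{proposition}\label{live}
The number of live paths with at most $\ell$ darts is at most $2^{2\ell+n}S(\ell)$. If $N$ is simple, it is at most $2^{2\ell+n}S(\lceil\ell/2\rceil)$.
\end{proposition}
\begin{proof}
First we mark some of the inner darts of the path. In the general case we mark all of them. If $N$ is simple, then in each maximal run of consecutive inner darts we mark the last dart and every second dart counting backwards from it. Suppose there are $p$ runs, of total length $r$. Different runs are separated by a dart, so $r+p-1\le\ell$. The number of marked darts is thus at most $(r+p)/2\le(\ell+1)/2$, and hence at most $\lceil\ell/2\rceil$.

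We record three pieces of data:
\begin{enumerate}
\item the word that says for each dart whether it is early, late, inner and forward, or inner and backward;
\item the sequence of ranks of the early and late darts;
\item the unordered set of marked darts.
\end{enumerate}
There are fewer than $2\cdot4^\ell$ words. By Lemma \ref{ranks} the second item is a sequence of positive integers with sum at most $n-1$, and there are $2^{n-1}$ of these. The third item has at most $S(\ell)$ possibilities, or $S(\lceil\ell/2\rceil)$ in the simple case.

It remains to show that these data determine the path. The word tells us which positions are marked. By Lemma \ref{inner} the marked darts occur in order of decreasing capacity, so we know which marked dart is in which position. We recover the other darts from left to right. An early or late dart is determined by the path that precedes it, its type and its rank. An unmarked inner dart occurs only if $N$ is simple, and it is directly followed by a marked dart. We therefore know its tail, its head and whether it is forward or backward. In a simple network this determines the dart.
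\end{proof}

\subsection{Cutting in the middle}

\begin{theorem}\label{upper}
Let $N$ be any network with $n$ nodes and at most $m$ arcs, where $m\ge n$. Put $\ell=\lfloor n/2\rfloor$, and put $j=\lceil\ell/2\rceil$ if $N$ is simple and $j=\ell$ otherwise. Then
\[
\beta(N)\le2^{2n+1}S(j)\le 2\,(2e)^{2n}\Big(\frac mn\Big)^{j}.
\]
\end{theorem}
\begin{proof}
By Lemma \ref{generic} we may assume that $N$ is generic. The path $P_i$ has at most $n-1$ darts, so we can cut it at a node $v_i$ into an initial part $R_i$ and a final part $R'_i$ with at most $\ell$ darts each. The path $R_i$ is live.

Reversing all arcs and exchanging $s$ and $t$ gives a generic network on which the algorithm uses the reversed paths $P_i$. The reverse of $R'_i$ is live for that network. Proposition \ref{live} therefore bounds both the number of different $R_i$ and the number of different $R_i'$ by $2^{2n}S(j)$.

Fix a node $v$ and consider the steps with $v_i=v$. Along these steps $c(R_i)=\delta_i(s,v)$ and $c(R'_i)=\delta_i(v,t)$ are nondecreasing, and their sum $c(P_i)$ increases strictly. So at each of these steps at least one of $R_i$ and $R'_i$ occurs for the first time. Summing over $v$, the number of steps is at most the number of different $R_i$ plus the number of different $R'_i$. This proves the first inequality.

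For the second we use the standard estimate
\[
S(j)\le\Big(\frac{2em}{j}\Big)^j=\Big(\frac mn\Big)^j\Big(\frac{2en}{j}\Big)^j\le\Big(\frac mn\Big)^je^{2n}.\qedhere
\]
\end{proof}

\begin{remark}
Splitting a shortest path at its middle node, and adding the numbers of halves instead of multiplying them, is the idea behind Gusfield's bound $n^{O(\log n)}$ for parametric shortest paths in a fixed graph \cite{gusfield}, see also Gajjar and Radhakrishnan \cite{gajjar}. There the step is applied recursively. Here the graph changes with every augmentation and we apply the step only once.
\end{remark}

\section{The lower bound}\label{seclower}

\subsection{Pairs and links}
In our networks the nodes come in \emph{pairs} $p=\{p^+,p^-\}$. A \emph{link} from a pair $p$ to a pair $q$, with costs $(\alpha,\gamma)$ and capacity $W$, consists of four arcs of capacity $W$:
\begin{itemize}
\item two \emph{straight} arcs $p^+\to q^+$ and $q^-\to p^-$ of cost $\alpha$,
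\item two \emph{crossed} arcs $p^+\to q^-$ and $q^+\to p^-$ of cost $\gamma$.
\end{itemize}
Straight and crossed connections between successive pairs of nodes are also the building blocks of Zadeh's network \cite{zadeh}.

A \emph{height function} $\eta$ on the pairs defines the potential $\pi(p^\pm)=\pm\eta(p)$. Both straight arcs of a link then have tension $\Delta=\eta(p)-\eta(q)$, and both crossed arcs have tension $\Sigma=\eta(p)+\eta(q)$.

We will put each link in one of four states. The table gives the flow on each straight arc and on each crossed arc, a sufficient condition for compatibility with $\pi$, and the resulting net outflow at $p^+$ and at $q^+$. Here $\xi$ is any number in $[0,W]$.
\[
\begin{array}{l|cc|c|cc}
\text{state}&\text{straight}&\text{crossed}&\text{condition}&p^+&q^+\\ \hline
\text{empty}&0&0&\Delta\le\alpha,\ \Sigma\le\gamma&0&0\\
\text{full}&W&W&\Delta\ge\alpha,\ \Sigma\ge\gamma&2W&0\\
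\text{twisted}&0&W&\Delta\le\alpha,\ \Sigma\ge\gamma&W&W\\
\text{active}&\xi&0&\Delta=\alpha,\ \Sigma\le\gamma&\xi&-\xi
\end{array}
\]
In every state the net outflows at $p^-$ and $q^-$ are the negatives of those at $p^+$ and $q^+$. It will therefore be enough to check conservation at the positive nodes.

\subsection{Networks with pools}
Fix integers $k,h\ge1$. We take pairs $y_0,\dots,y_h$ together with a further set of \emph{pool pairs}. For each \emph{level} $l=1,\dots,h$ we choose a set
\[
Z_l=\{z_{l,1},z_{l,2},\dots\}
\]
of at most $k$ pool pairs, such that $Z_l\cap Z_{l+1}=\emptyset$. Levels that are not consecutive may share pool pairs. Put
\[
H_l=(2k+1)^{h-l},\qquad W_l=(4k)^{h-l}.
\]
The network has source $y_0^+$, sink $y_0^-$, and the following arcs:
\begin{itemize}
\item for all $l,i$, an \emph{entry link} from $y_{l-1}$ to $z_{l,i}$ with costs $(2iH_l,\,2(i+1)H_l)$ and capacity $W_l$;
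\item for all $l,i$, an \emph{exit link} from $z_{l,i}$ to $y_l$ with costs $(0,\,2H_l)$ and capacity $W_l$;
\item a \emph{last arc} $y_h^+\to y_h^-$ of cost $0$ and capacity $1$.
\end{itemize}
Because consecutive levels use disjoint sets, any two nodes are joined by at most one arc. In particular the network is simple.

A \emph{selection} is a sequence of indices $(i_1,\dots,i_h)$ for which the pool pairs $q_l=z_{l,i_l}$ are pairwise different.

\begin{proposition}\label{pools}
For each selection, $4\sum_l i_lH_l$ is a slope of the cost curve. Different selections give different slopes.
\end{proposition}
\begin{proof}
The numbers $i_l\in\{1,\dots,k\}$ are the digits of $\sum_li_lH_l$ in base $2k+1$, which proves the second statement. For the first we construct a potential and an interval of flows compatible with it.

\emph{The heights.} Put $\eta_h=0$ and $\eta_{l-1}=\eta_l+2i_lH_l$. The sequence $\eta_l$ is decreasing, and by downward induction
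\begin{equation}\label{heights}
0\le\eta_l\le H_l,\qquad \eta_{l-1}\ge2H_l.
\end{equation}
We give both $y_l$ and $q_l$ the height $\eta_l$. Pool pairs that are not selected get height $0$. The last arc has tension $0$, which equals its cost.

\emph{The states.} Fix a level $l$ and a pair $z=z_{l,i}$, and write $H=H_l$. There are three cases.
\begin{itemize}
\item[A.] $z=q_l$. We make both links active. The entry link has $\Delta=2iH$ and $\Sigma=2iH+2\eta_l\le2(i+1)H$. The exit link has $\Delta=0$ and $\Sigma=2\eta_l\le2H$.

\item[B.] $z$ is selected at a later level or not at all. Then $0\le\eta(z)\le\eta_l\le H$. The exit link has $\Delta\le0$ and $\Sigma\le2H$, and we make it empty. The entry link has
\[
2i_lH\le\Delta\le(2i_l+1)H,\qquad 2i_lH\le\Sigma\le2(i_l+1)H.
\]
So we can make it full if $i<i_l$ and empty if $i>i_l$.

\item[C.] $z=q_j$ for some $j<l$. Then $j\le l-2$, because $Z_{l-1}\cap Z_l=\emptyset$. By \eqref{heights},
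\[
\eta(z)\ge\eta_{l-2}\ge2H_{l-1}\ge2(k+1)H.
\]
The entry link has $\Delta\le0$ and $\Sigma\ge2(i+1)H$, and we make it twisted. The exit link has $\Delta\ge0$ and $\Sigma\ge2H$, and we make it full.
\end{itemize}

\emph{Conservation.} The active links form the chain
\[
(p_0,p_1,\dots,p_{2h})=(y_0,q_1,y_1,q_2,\dots,q_h,y_h).
\]
Consider the outflow at positive nodes that is caused by the other links of level $l$. In case B it is either zero or $2W_l$ at $y_{l-1}^+$. In case C it is $W_l$ at $y_{l-1}^+$ and $3W_l$ at $q_j^+$, where $j<l$. So this outflow is nonnegative, it occurs only at $p_0^+,\dots,p_{2l-2}^+$, and its total is at most $4(k-1)W_l$. In particular conservation holds at the pool pairs that are not selected.

Let $D_r\ge0$ be the outflow at $p_r^+$ caused by all links that are not active. For $\theta\in[0,1]$ we send $\theta$ through the last arc and
\[
\xi_r=\theta+D_r+D_{r+1}+\dots+D_{2h}
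\]
through the active link from $p_{r-1}$ to $p_r$. Conservation now holds at $p_1,\dots,p_{2h}$.

\emph{Capacities.} The active links of level $l$ are those with $r=2l-1$ and $r=2l$. For these values of $r$ only the levels $l'>l$ contribute to $D_r+\dots+D_{2h}$. Hence
\[
0\le\xi_r\le1+4(k-1)\sum_{l'>l}W_{l'}=1+(4k-4)\,\frac{W_l-1}{4k-1}\le W_l .
\]
For every $\theta\in[0,1]$ we have obtained a flow of value $\theta+\sum_rD_r$ that is compatible with the potential. By Lemma \ref{certificate} the cost curve has the slope $2\eta_0=4\sum_li_lH_l$.
\end{proof}

\subsection{Choosing the pools}
Take two disjoint pools of $k$ pairs each and put $h=2k$. Use the first pool at all odd levels and the second at all even levels. A selection is then an ordering of each of the two pools.

\begin{corollary}\label{factorial}
For each $k\ge1$ there is a simple network with $8k+2$ nodes and $16k^2+1$ arcs whose cost curve has at least $(k!)^2$ pieces.
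\end{corollary}

If fewer arcs are available, we repeat this pattern with smaller pools.

\begin{theorem}\label{lower}
If $3n\le m\le n(n-1)$, then
\[
\beta(n,m)\ge e^{-n}\,6^{-n/4}\,n^{-9/4}\Big(\frac mn\Big)^{n/4}.
\]
\end{theorem}
\begin{proof}
Put $k=\lfloor m/(3n)\rfloor$ and $r=\lfloor(n-2)/8\rfloor$. Then $m/(6n)\le k\le n/3$ and $2r\ge(n-9)/4$. Write $r=k_1+\dots+k_b$ with $1\le k_j\le k$ and $b=\lceil r/k\rceil$.

Take $h=2r$ levels, divided into $b$ blocks of consecutive levels. Block $j$ has $2k_j$ levels, which alternate between two pools of $k_j$ pairs that no other block uses. The network has $8r+2\le n$ nodes and
\[
1+16\sum_jk_j^2\le1+16kr\le3kn\le m
\]
arcs. If $r=0$, it consists of the last arc alone.

There are $\prod_j(k_j!)^2$ selections. We have $k_j!\ge k^{k_j}e^{-k}$ and $bk\le r+k\le n/2$. Proposition \ref{pools} therefore gives
\[
\beta(n,m)\ge k^{2r}e^{-2bk}\ge e^{-n}k^{n/4}k^{-9/4},
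\]
and the bounds on $k$ finish the proof.
\end{proof}

\subsection{Parallel arcs}
When parallel arcs are allowed no pools are needed, and each level costs two nodes instead of four.

\begin{proposition}\label{parallel}
For all $k\ge1$ and $h\ge0$ there is a network with $2h+2$ nodes and $(4h+1)k$ arcs whose cost curve has at least $k^{h+1}$ pieces.
\end{proposition}
\begin{proof}
This time put $H_l=(2k+1)^{h+1-l}$ and $W_l=(2k)^{h+1-l}$. Take pairs $y_0,\dots,y_h$, with source $y_0^+$ and sink $y_0^-$. For $1\le l\le h$ and $1\le i\le k$, add a link from $y_{l-1}$ to $y_l$ with costs $(2iH_l,2(i+1)H_l)$ and capacity $W_l$. For $1\le i\le k$, add an arc $y_h^+\to y_h^-$ of cost $4i$ and capacity $1$.

Let $(i_1,\dots,i_{h+1})\in\{1,\dots,k\}^{h+1}$. Give $y_l$ the height $\eta_l$, where $\eta_h=2i_{h+1}$ and $\eta_{l-1}=\eta_l+2i_lH_l$. Again $0\le\eta_l\le H_l$.

The arcs $y_h^+\to y_h^-$ have tension $4i_{h+1}$. We saturate those with $i<i_{h+1}$, send $\theta\in[0,1]$ through the one with $i=i_{h+1}$, and leave the others empty. The links of level $l$ have $\Delta=2i_lH_l$ and $2i_lH_l\le\Sigma\le2(i_l+1)H_l$. So we can make them full for $i<i_l$, active for $i=i_l$ and empty for $i>i_l$. Conservation holds if the active link of level $l$ carries
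\[
\theta+(i_{h+1}-1)+\sum_{l<l'\le h}2(i_{l'}-1)W_{l'}\;\le\;1+(2k-2)\,\frac{W_l-1}{2k-1}\;\le\;W_l .
\]
By Lemma \ref{certificate} the number $2\eta_0=4\sum_{l=1}^{h+1}i_lH_l$ is a slope. These $k^{h+1}$ numbers are pairwise different.
\end{proof}

\section{The worst case}\label{secworst}

\begin{theorem}\label{main}
There is an absolute constant $A$ such that for all $2\le n\le m$
\[
A^{-n}\Big(\frac mn\Big)^{\lfloor n/2\rfloor}\le\beta^*(n,m)\le A^{n}\Big(\frac mn\Big)^{\lfloor n/2\rfloor},
\]
and, if moreover $m\le n(n-1)$,
\[
A^{-n}\Big(\frac mn\Big)^{n/4}\le\beta(n,m)\le A^{n}\Big(\frac mn\Big)^{n/4}.
\]
In particular, the largest number of pieces of the cost curve of a simple network with $n$ nodes is $n^{n/4+o(n)}$.
\end{theorem}
\begin{proof}
We can add isolated nodes to a network, so the upper bounds follow from Theorem \ref{upper}. In the simple case we use that $j\le n/4+1/2$ and $(m/n)^{1/2}\le\sqrt n$.

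If $m<3n$, the lower bounds already hold for a network with a single arc. Otherwise the bound for $\beta$ is Theorem \ref{lower}. The bound for $\beta^*$ follows from Proposition \ref{parallel} with $h=\lfloor n/2\rfloor-1$ and $k=\lfloor m/(2n)\rfloor\ge m/(4n)$.
\end{proof}

\begin{corollary}
On simple networks with $n$ nodes and generic costs, the successive shortest path algorithm makes $n^{n/4+o(n)}$ augmentations in the worst case. There are simple networks with integer costs and capacities of $O(n\log n)$ bits on which it makes at least $n^{n/4-o(n)}$ augmentations, however ties are broken.
\end{corollary}
\begin{proof}
For generic costs the number of augmentations is $\beta(N)$, so the first statement follows from Theorem \ref{main} and Lemma \ref{generic}. By Lemma \ref{ssp} every run needs at least $\beta(N)$ augmentations, so the networks of Corollary \ref{factorial} prove the second statement.
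\end{proof}

\begin{remark}
The upper bound on the number of augmentations also holds for arbitrary costs if ties are broken lexicographically, because this amounts to a small generic perturbation of the costs. Some rule is needed. If all costs are zero, the algorithm is the Ford--Fulkerson method with arbitrary augmenting paths, which need not terminate.
\end{remark}

\begin{remark}
If the costs are read as transit times, then by Ford and Fulkerson \cite{ford} the largest amount that can reach the sink within time $\lambda$ is $\max_\nu(\lambda\nu-C_N(\nu))$. The breakpoints of this function of $\lambda$ are the slopes of $C_N$. Theorem \ref{main} therefore also gives the worst case number of changes in the arrival rate of an earliest arrival flow with one source and one sink.
\end{remark}

\begin{remark}
The cost curve lies on the boundary of the image of the flow polytope under $x\mapsto(|x|,c\cdot x)$. Every edge of the flow polytope is parallel to a cycle or to a path from $s$ to $t$, so for a simple network any planar projection has $n^{O(n)}$ edges. Together with Corollary \ref{factorial} this shows that the worst case for arbitrary projections, or equivalently for arbitrary parametric costs, is $n^{\Theta(n)}$. We have not determined the constant in the exponent for this more general problem, since the monotonicity in Lemma \ref{ssp} is then lost.

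Our construction needs large capacities. It says nothing about the unit capacity case, which contains the question of Hrube\v s and Yehudayoff \cite{hrubes} on shadows of the Birkhoff polytope.
\end{remark}

\section{An example}\label{secexample}

We work out Corollary \ref{factorial} for $k=2$. The odd levels use the pool $\{a_1,a_2\}$ and the even levels the pool $\{b_1,b_2\}$. The network has $18$ nodes and $65$ arcs, and
\[
(H_1,\dots,H_4)=(125,25,5,1),\qquad(W_1,\dots,W_4)=(512,64,8,1).
\]
The four selections $(1,1,2,2)$, $(1,2,2,1)$, $(2,1,1,2)$ and $(2,2,1,1)$ give the slopes $648$, $744$, $1128$ and $1224$.

The second selection visits the pool pairs in the order $a_1,b_2,a_2,b_1$. Apart from the active links, the following links carry flow.
\begin{itemize}
\item At level $2$ the pair $b_1$ is in case B and has a smaller index than $b_2$. Its entry link is full, which causes an outflow of $128$ at $y_1^+$.
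\item At level $3$ the pair $a_1$ is in case C. Its links cause outflows of $8$ at $y_2^+$ and $24$ at $a_1^+$.
\item At level $4$ the pair $b_2$ is in case C. Its links cause outflows of $1$ at $y_3^+$ and $3$ at $b_2^+$.
\end{itemize}
Along the chain we get the following values.
\[
\begin{array}{l|ccccccccc}
p_r&y_0&a_1&y_1&b_2&y_2&a_2&y_3&b_1&y_4\\ \hline
\text{height}&372&122&122&22&22&2&2&0&0\\
D_r&0&24&128&3&8&0&1&0&0\\
\xi_r-\theta&&164&140&12&9&1&1&0&0\\
\text{capacity}&&512&512&64&64&8&8&1&1
\end{array}
\]
So the cost curve has slope $2\cdot372=744$ for values between $164$ and $165$. On this interval the additional flow runs through the positive nodes in the order of the table, crosses the last arc, and returns through the negative nodes in the opposite order. This path visits all $18$ nodes.

\begin{thebibliography}{10}

\bibitem{amo}
Ravindra K. Ahuja, Thomas L. Magnanti, and James B. Orlin.
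\newblock {\em Network Flows: Theory, Algorithms, and Applications}.
\newblock Prentice Hall, 1993.

\bibitem{black}
Alexander E. Black and Lei Xue.
\newblock Any proof of polynomial Hirsch must be completely incoherent.
\newblock {\em arXiv preprint arXiv:2607.11628}, 2026.

\bibitem{brunsch}
Tobias Brunsch, Kamiel Cornelissen, Bodo Manthey, Heiko R\"oglin, and Clemens R\"osner.
\newblock Smoothed analysis of the successive shortest path algorithm.
\newblock {\em SIAM Journal on Computing}, 44(6):1798--1819, 2015.

\bibitem{busacker}
Robert G. Busacker and Paul J. Gowen.
\newblock A procedure for determining a family of minimum-cost network flow patterns.
\newblock Technical Paper 15, Operations Research Office, Johns Hopkins University, 1960.

\bibitem{carstensen}
Patricia J. Carstensen.
\newblock Complexity of some parametric integer and network programming problems.
\newblock {\em Mathematical Programming}, 26:64--75, 1983.

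\bibitem{disser}
Yann Disser and Martin Skutella.
\newblock The simplex algorithm is NP-mighty.
\newblock {\em ACM Transactions on Algorithms}, 15(1), Article 5, 2019.

\bibitem{ford}
Lester R. Ford and Delbert R. Fulkerson.
\newblock Constructing maximal dynamic flows from static flows.
\newblock {\em Operations Research}, 6(3):419--433, 1958.

\bibitem{gajjar}
Kshitij Gajjar and Jaikumar Radhakrishnan.
\newblock Parametric shortest paths in planar graphs.
\newblock {\em arXiv preprint arXiv:1811.05115}, 2018.

\bibitem{gusfield}
Dan Gusfield.
\newblock {\em Sensitivity Analysis for Combinatorial Optimization}.
\newblock PhD thesis, University of California, Berkeley, 1980.

\bibitem{hrubes}
Pavel Hrube\v s and Amir Yehudayoff.
\newblock Shadows of Newton polytopes.
\newblock In {\em 36th Computational Complexity Conference}, 2021.

\bibitem{iri}
Masao Iri.
\newblock A new method of solving transportation-network problems.
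\newblock {\em Journal of the Operations Research Society of Japan}, 3:27--87, 1960.

\bibitem{jewell}
William S. Jewell.
\newblock Optimal flow through networks.
\newblock Interim Technical Report 8, Operations Research Center, MIT, 1958.

\bibitem{polyhedral}
\newblock Polyhedral structures for parametric linear programs.
\newblock {\em arXiv preprint arXiv:2612.23316}, 2026.

\bibitem{ruhe}
G\"unther Ruhe.
\newblock Complexity results for multicriterial and parametric network flows using a pathological graph of Zadeh.
\newblock {\em Zeitschrift f\"ur Operations Research}, 32:9--27, 1988.

\bibitem{zadeh}
Norman Zadeh.
\newblock A bad network problem for the simplex method and other minimum cost flow algorithms.
\newblock {\em Mathematical Programming}, 5:255--266, 1973.

\end{thebibliography}

\end{document}
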